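\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\oW}{\overline W}
\newcommand{\oY}{\overline Y}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Duality, double shuffle and a four-term equation]
{Duality, double shuffle relations and a four-term functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiple zeta values, duality, double shuffle relations, pentagon equation, cyclic words, Hopf algebra}
\subjclass[2020]{11M32, 16T05, 17B01}

\begin{abstract}
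It is an open problem whether the regularized double shuffle relations imply the duality of multiple zeta values and, more generally, all motivic relations. We reduce both questions to an elementary statement about commutative polynomials. Every double shuffle solution which violates the pentagon equation is shown to produce a non-constant polynomial solution of an explicit four-term functional equation. We prove that there is no such solution in at most four variables or in degree one. We also place the equation in a one-parameter family and exclude such solutions, in any number of variables and any degree, whenever the parameter is not a root of unity. The value needed for multiple zeta values is $1$, and this case is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

For positive integers $k_1,\ldots,k_r$ with $k_1\geq 2$ the \emph{multiple zeta value} (MZV) of weight $k_1+\cdots+k_r$ is the real number
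\begin{align*}
 \zeta(k_1,\ldots,k_r):=\sum_{m_1>\cdots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\end{align*}
A product of two MZVs can be expanded either as a series or as an iterated integral. This leads to the quasi-shuffle and the shuffle product and, once divergent words are included, to the \emph{regularized double shuffle relations} \cite{IKZ,Racinet}. Conjecturally there are no further relations. In particular, \emph{duality}, which comes from the substitution $t\mapsto 1-t$ in the integrals, should be a consequence of the two products. Ebrahimi-Fard, Manchon and Singer \cite{EMS} take this open problem as the starting point of their study of Zudilin's dual product \cite{Zudilin} for MZVs and their $q$-analogues.

\smallskip

Several families of duality relations have been deduced from double shuffle relations, see for instance \cite{Kajikawa,KT}. The general question is best stated in terms of Racinet's Lie algebra $\dmr$ of double shuffle solutions and Drinfeld's Lie algebra $\grt$ of solutions of the pentagon equation \cite{Drinfeld}. Furusho \cite{Furusho11} proved $\grt\subset\dmr$, and the opposite inclusion would imply duality. It would imply much more, since $\grt$ is now known to be free on one generator in each odd weight $k\geq3$ \cite{Brown,OpenAI,Willwacher}. Equivalently, the associator relations give all motivic relations among MZVs, see Hirose \cite{Hirose}.

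Enriquez and Furusho \cite{EF25} and Schneps \cite{Schneps} showed that the elements of $\dmr$ define special derivations. Ren \cite{RenBraids} describes the double shuffle relations through a quotient of the pentagon defect. Kawamura and Maesaka \cite{KM} reduce the deduction of duality to a conjecture saying that a weak form of the double shuffle relations implies the harmonic antipode relation.

\smallskip

In this paper we reduce the full equality $\dmr=\grt$ to a statement which involves neither Lie algebras nor shuffles. For $n\geq 3$ consider polynomials $B_1,\ldots,B_{n-2}$ in $n$ commuting variables, and put $B_0:=B_{n-1}:=0$. We say that they satisfy the \emph{four-term equation} if, for each $i=1,\ldots,n-1$,
\begin{equation}\label{eq:four}
\begin{split}
 &B_i(x_0,\ldots,x_{n-1})-B_{i-1}(x_1,\ldots,x_n)\\
 &\qquad=(B_i-B_{i-1})(x_0,\ldots,\wh{x_i},\ldots,x_n)
 \qquad\text{whenever } x_i=x_0+x_n.
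\end{split}
\end{equation}
The hat indicates an omitted variable. Arbitrary constants $B_1,\ldots,B_{n-2}$ form a solution. Let $\cS_{n,d}$ be the $\bQ$-vector space of solutions which are homogeneous of degree $d$. Our main result is the following.

\begin{theorem}\label{theo:main}
Suppose that $\dmr$ contains an element of weight $k$ which does not belong to $\grt$. Then $\cS_{n,d}\neq0$ for some $n\geq5$ and $d\geq2$ with $n+d\leq k$.
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that the four-term equation has only constant polynomial solutions. Then $\dmr=\grt$, and the regularized double shuffle relations imply all motivic relations among MZVs. In particular they imply duality.
\end{corollary}

The double shuffle equations contain sums over shuffles of unbounded length, and the number of their solutions grows exponentially. In contrast, each equation in \eqref{eq:four} has four terms, and the assertion to be proved is that there are no solutions of positive degree. We prove this assertion for all $n$ and $d$ when the condition $x_i=x_0+x_n$ is replaced by $x_i=x_0+\lambda x_n$, where $\lambda$ is not a root of unity (Proposition \ref{prop:generic}). For $\lambda=1$ we can prove it only if $n\leq4$ or $d=1$ (Proposition \ref{prop:small}). \emph{Thus we do not prove the hypothesis of Corollary \ref{cor:main}, and the deduction of duality remains open.}

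\smallskip

The proof of Theorem \ref{theo:main} has three steps. First, the failure of the pentagon equation is measured by a linear combination $\Psi$ of cyclic words in three letters $x,p,q$, in the spirit of Alekseev and Torossian \cite{AT}. We observe that $\Psi$ is a component of a $1$-cycle for the action of infinitesimal braids (Proposition \ref{prop:cycle}). Next, we regard $p$ and $q$ as two colours and filter cyclic words by the number of colour changes. The quasi-shuffle relations remove from $\Psi$ all words with two changes (Theorem \ref{theo:two}). Finally, on words with at least four changes, the leading part of the cycle condition is the four-term equation.

\medskip

The sections are arranged as follows. Section \ref{sect:words} fixes notation and states the results we use. The cycle is constructed in Section \ref{sect:defect}, and the quasi-shuffle relations are applied to it in Section \ref{sect:stuffle}. Section \ref{sect:four} studies the four-term equation and contains the proofs of Theorem \ref{theo:main} and Corollary \ref{cor:main}.


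\section{Word-algebraic background}
\label{sect:words}

\subsection{Cyclic words}

For $A=\bQ\langle e_1,\ldots,e_m\rangle$ let $|A|:=A/[A,A]$ be the space of \emph{cyclic words}. The class of $w\in A$ is written $|w|$. The cyclic derivative $\partial_{e_i}\colon|A|\to A$ sends a word $|w|$ to the sum of $w''w'$ over all factorizations $w=w'e_iw''$. For $F\in|A|$ we define $\langle F,e_iw\rangle$ to be the coefficient of $w$ in $\partial_{e_i}F$. For words $u,v$ the number $\langle|u|,v\rangle$ counts the rotations of $u$ which are equal to $v$. Hence $\langle F,v\rangle$ does not change when $v$ is rotated, and these numbers determine $F$ up to a constant.

Let $u_F$ be the derivation of $A$ given by $u_F(e_i):=[e_i,\partial_{e_i}F]$. Then $\{F,G\}:=u_F(G)$ is a Lie bracket on $|A|$, and
\begin{align}\label{eq:bracket}
 u_{\{F,G\}}=[u_F,u_G],\qquad
 \partial_{e_i}\{F,G\}=u_F(\partial_{e_i}G)-u_G(\partial_{e_i}F)+[\partial_{e_i}F,\partial_{e_i}G].
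\end{align}
See \cite[\S6]{Drinfeld} and \cite{AKKN}. The next three facts follow directly from the definitions.
\begin{enumerate}[(C1)]
 \item The elements $|e_i^2|$ and $|(e_1+\cdots+e_m)^2|$ are central. Indeed, their derivations are zero or inner, and inner derivations act trivially on $|A|$.
 \item Replacing the letters by sums over pairwise disjoint, possibly empty, sets of letters defines a morphism of Lie algebras.
 \item If $a_1,\ldots,a_m\in A$ are homogeneous of degree $k$ and $\sum_i[e_i,a_i]=0$, then $F:=\frac1{k+1}\sum_i|e_ia_i|$ satisfies $\partial_{e_i}F=a_i$. Indeed, the hypothesis says that $\sum_ie_ia_i$ is invariant under rotation.
\end{enumerate}

\subsection{The pentagon equation}

The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq4$, and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The assignment $t_{ij}\mapsto|e_ie_j|$ defines a morphism of Lie algebras $\mathfrak t_4\to|\bQ\langle e_1,\ldots,e_4\rangle|$. It is injective, because its composition with $F\mapsto u_F$ is injective \cite[\S3]{AT}.

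By Furusho's theorem \cite{Furusho10}, a homogeneous Lie polynomial $f(x,y)$ of weight at least three belongs to $\grt$ if and only if
\begin{equation}\label{eq:pentagon}
\begin{split}
 &f(t_{12},t_{23}+t_{24})+f(t_{13}+t_{23},t_{34})\\
 &\qquad=f(t_{23},t_{34})+f(t_{12}+t_{13},t_{24}+t_{34})+f(t_{12},t_{23}).
\end{split}
\end{equation}

\subsection{The double shuffle Lie algebra}

Let $R:=\bQ\langle x,y\rangle$, where both letters have weight one. The subalgebra $W:=\bQ\oplus Ry$ is free on the elements $y_k:=-x^{k-1}y$, $k\geq1$. We collect them in the formal series in $s^{-1}$
\begin{align*}
 Y(s):=1+\sum_{k\geq1}y_ks^{-k}=(s-x)^{-1}(s-x-y).
\end{align*}
The coproduct dual to the quasi-shuffle product is the algebra morphism $\Delta_*\colon W\to W\otimes W$ with $\Delta_*Y(s)=Y(s)\otimes Y(s)$. Let $\pi\colon R\to W$ be the projection with kernel $Rx$.

The Lie algebra $\dmr$ of \cite{Racinet} vanishes in weights one and two. In weight $k\geq3$ it consists of the Lie polynomials $f$ for which
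\begin{align}\label{eq:dmr}
 \pi(f)+\frac{(-1)^{k-1}}{k}\,(\pi(f)\mid y_k)\,y_1^k
\end{align}
is primitive for $\Delta_*$. Here $(\pi(f)\mid y_k)$ is the coefficient of $y_k$. We shall use the inclusion $\grt\subset\dmr$ \cite{Furusho11} and the following result.

\begin{theorem}[\cite{EF25,Schneps}]\label{theo:special}
For every $f\in\dmr$ of weight $k$ there is a Lie polynomial $g$ of weight $k$ such that
\begin{align}\label{eq:special}
 [x,f]+[-x-y,g]=0.
\end{align}
\end{theorem}


\section{The defect of a double shuffle solution}
\label{sect:defect}

From now on $f\in\dmr$ is homogeneous of weight $k\geq3$, and $g$ is given by Theorem \ref{theo:special}. Equation \eqref{eq:special} reads $[x,f-g]+[y,-g]=0$. By (C3) there is $H\in|R|$ of degree $k+1$ with
\begin{align}\label{eq:H}
 \partial_xH-\partial_yH=f,\qquad \partial_yH=-g,\qquad H(x,0)=H(0,y)=0.
\end{align}

Let $A:=\bQ\langle x,p,q\rangle$. In the Lie algebra $|A|$ we put
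\begin{align*}
 \alpha:=\tfrac12|(x+p)^2|,\qquad \beta:=\tfrac12|(x+q)^2|,\qquad\gamma:=-\alpha-\beta.
\end{align*}
By (C1) these elements differ from $|xp|$, $|xq|$ and $|pq|$, respectively, by central elements. Further we put
\begin{align*}
 H_\alpha&:=H(x,p)+H(x+p,q),\\
 H_\beta&:=H(x,q)+H(x+q,p),\\
 H_\gamma&:=H(p,q)+H(x,p+q).
\end{align*}
The \emph{defect} $\Psi$ of $f$ and its companion $\Psi'$ are
\begin{align*}
 \Psi:=H_\alpha-H_\gamma-f(\alpha,\gamma),\qquad
 \Psi':=H_\beta-H_\gamma-g(\alpha,\gamma),
\end{align*}
where $f$ and $g$ are evaluated with the bracket of $|A|$. Both are homogeneous of degree $k+1$. The first lemma is the argument by which the pentagon equation is recognized as a cocycle condition in \cite{AT}.

\begin{lemma}\label{lem:pentagon}
If $\Psi=0$, then $f\in\grt$.
\end{lemma}

\begin{proof}
For $I\subset\{1,2,3,4\}$ let $e_I:=\sum_{i\in I}e_i$. By (C2) the equation $\Psi=0$ gives
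\begin{align*}
 f(|e_Ie_J|,|e_Je_K|)=H(e_I,e_J)+H(e_I+e_J,e_K)-H(e_J,e_K)-H(e_I,e_J+e_K)
\end{align*}
for disjoint $I,J,K$. If we insert this into the images of the five terms of \eqref{eq:pentagon}, all values of $H$ cancel in pairs. The claim follows since $\mathfrak t_4$ embeds into the cyclic words.
\end{proof}

\begin{proposition}\label{prop:cycle}
We have:
\begin{enumerate}[a)]
 \item $\{\alpha,\Psi\}+\{\beta,\Psi'\}=0$.
 \item Both $\Psi$ and $\Psi'$ vanish for $p=0$ and for $q=0$. Moreover $\Psi$ vanishes for $x=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The derivation $u_{|xp|}$ is inner on $\bQ\langle x,p\rangle$, and it annihilates $x+p$ and $q$. Hence $\{\alpha,H_\alpha\}=0$. In the same way $\{\beta,H_\beta\}=\{\gamma,H_\gamma\}=0$. As $\alpha+\beta=-\gamma$, we obtain
\begin{align*}
 \{\alpha,H_\alpha-H_\gamma\}+\{\beta,H_\beta-H_\gamma\}=0.
\end{align*}
Evaluating \eqref{eq:special} at $(\alpha,\gamma)$ gives $\{\alpha,f(\alpha,\gamma)\}+\{\beta,g(\alpha,\gamma)\}=0$.

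b) If one of the three letters is set to zero, then $\alpha$ or $\beta$ becomes central. By (C2) the terms $f(\alpha,\gamma)$ and $g(\alpha,\gamma)$ then vanish. By \eqref{eq:H}, each of $H_\alpha,H_\beta,H_\gamma$ becomes $H(x,q)$ for $p=0$ and $H(x,p)$ for $q=0$. For $x=0$ both $H_\alpha$ and $H_\gamma$ become $H(p,q)$.
\end{proof}

We shall need the action of $\alpha$ and $\beta$ explicitly. Define derivations $a,b$ of $A$ by
\begin{align*}
 a(q):=[x+p,q],\quad a(x):=a(p):=0,\qquad\quad b(p):=[x+q,p],\quad b(x):=b(q):=0.
\end{align*}
A check on the generators shows that
\begin{align}\label{eq:ab}
 u_\alpha(w)=[w,x+p]+a(w),\qquad u_\beta(w)=[w,x+q]+b(w).
\end{align}
In particular, $\alpha$ and $\beta$ act on $|A|$ as $a$ and $b$.


\section{Application of the quasi-shuffle relations}
\label{sect:stuffle}

We call $p$ and $q$ the \emph{coloured} letters. The \emph{number of changes} of a cyclic word is the number of cyclically adjacent pairs of different letters that remain after all letters $x$ are erased. It is even. By Proposition \ref{prop:cycle}\,b), no word without changes occurs in $\Psi$ or in $\Psi'$. The aim of this section is the following statement.

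\begin{theorem}\label{theo:two}
Every cyclic word which occurs in $\Psi$ has at least four changes.
\end{theorem}

That the quasi-shuffle relations express a part of the pentagon equation is the idea behind \cite{Furusho11}, see also \cite{RenBraids}. The appearance of $\Delta_*$ in a braid representation is due to Deligne and Terasoma \cite{DT} and was developed by Enriquez and Furusho \cite{EF21}. Lemma \ref{lem:conv} below is a version of their construction.

\subsection{A representation on sorted words}

For $F\in|A|$ and $w\in A$ put
\begin{align*}
 \rho(F)w:=u_F(w)+(\partial_pF)\,w-w\,\partial_qF.
\end{align*}
By \eqref{eq:bracket} this is a representation of the Lie algebra $|A|$, and
\begin{align}\label{eq:rho1}
 \rho(F)1=(\partial_p-\partial_q)F.
\end{align}
From \eqref{eq:ab} we get $\rho(\alpha)w=w(x+p)+a(w)$ and $\rho(\beta)w=-(x+q)w+b(w)$.

A word is \emph{sorted} if no letter $q$ stands to the left of a letter $p$. Let $I\subset A$ be the span of the other words. The operators $\rho(\alpha)$ and $\rho(\beta)$ only insert letters. They therefore preserve $I$ and act on $M:=A/I$.

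Let $\oW:=\bQ\oplus yR$. We write $W_p\subset A$ for the image of $W$ under $y\mapsto p$, and $\oW_q\subset A$ for the image of $\oW$ under $y\mapsto q$. Then the following formulas hold in $M$:
\begin{equation}\label{eq:junction}
\begin{aligned}
 \rho(\alpha)(wQ)&=w\,(x+p)\,Q &&\text{for } w\in\bQ\langle x,p\rangle,\ Q\in\oW_q,\\
 \rho(\beta)(Pw)&=-P\,(x+q)\,w &&\text{for } P\in W_p,\ w\in\bQ\langle x,q\rangle.
\end{aligned}
\end{equation}
The first one is clear for $Q=1$. If $Q$ begins with $q$, then $a(Q)\equiv xQ-Qx+pQ$ and $Qp\equiv0$ modulo $I$, which gives the formula. The second one is obtained in the same way.

We turn $M$ into an $R$-module by letting $x$ act as $\rho(\alpha)$ and $y$ as $\rho(\gamma)$. This action is denoted by a dot. Reversal of words maps $W$ onto $\oW$, and $Y(s)$ to
\begin{align*}
 \oY(s):=(s-x-y)(s-x)^{-1}.
\end{align*}
We equip $\oW$ with the coproduct for which $\oY(s)$ is group-like, so that reversal respects coproducts. Let $\theta$ be the anti-automorphism of $R$ with $\theta(x)=x+y$ and $\theta(y)=-y$. It satisfies $\theta(\oY(s))=Y(s)^{-1}$, and hence maps $\oW$ to $W$.

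\begin{lemma}\label{lem:conv}
For $w\in\oW$ with coproduct $\sum_{(w)}w_1\otimes w_2$ we have in $M$
\begin{align*}
 w\cdot1=\sum_{(w)}\theta(w_1)(x,p)\;w_2(x,q).
\end{align*}
\end{lemma}

\begin{proof}
The series $\oY(s)$ acts as $(s+\rho(\beta))(s-\rho(\alpha))^{-1}$. Let $P\in W_p$ and $Q\in\oW_q$, and let subscripts denote the substitutions $y\mapsto p$ and $y\mapsto q$. The first formula in \eqref{eq:junction} gives
\begin{align*}
 (s-\rho(\alpha))^{-1}(PQ)=P\,(s-x-p)^{-1}Q=P\,Y_p(s)^{-1}(s-x)^{-1}Q.
\end{align*}
The coefficients of $PY_p(s)^{-1}$ lie in $W_p$. So the second formula yields
\begin{align*}
 \oY(s)\cdot(PQ)=P\,Y_p(s)^{-1}(s-x-q)(s-x)^{-1}Q=P\,Y_p(s)^{-1}\,\oY_q(s)\,Q.
\end{align*}
Hence $w\cdot(PQ)=\sum_{(w)}P\,\theta(w_1)(x,p)\,w_2(x,q)\,Q$ holds for the generators $w$ of $\oW$. This identity passes to products, because $\theta$ reverses the order of factors.
\end{proof}

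\begin{lemma}\label{lem:f1}
There is a polynomial $h\in\bQ\langle p,q\rangle$ such that in $M$
\begin{align*}
 f\cdot1=f(x+p,q)-f(-x-p,p)+h.
\end{align*}
\end{lemma}

\begin{proof}
Write $f=\sum_{j\geq0}x^jf_j$ with $f_j\in yR$. Reversal multiplies $f$ by $(-1)^{k-1}$, so $f_0$ is up to sign the reversal of $\pi(f)$. By \eqref{eq:dmr} there is $\kappa\in\bQ$ such that $f_0+\kappa y^k$ is primitive in $\oW$.

Let $D$ be the derivation of $R$ with $D(x)=1$ and $D(y)=0$. It annihilates all Lie polynomials of weight at least two. From $D(f)=0$ we get $(j+1)f_{j+1}=-D(f_j)$. Since $D\oY(s)=-\frac{d}{ds}\oY(s)$, the restriction of $D$ to $\oW$ is a coderivation. As $D(y^k)=0$, it follows that $f_j$ is primitive for all $j\geq1$.

The coproduct of $y^k$ involves only powers of $y$. Lemma \ref{lem:conv} and \eqref{eq:junction} therefore give
\begin{align*}
 f\cdot1=\sum_{j\geq0}\rho(\alpha)^j(f_j\cdot1)
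 =\sum_{j\geq0}\theta(f_j)(x,p)\,(x+p)^j+\sum_{j\geq0}(x+p)^jf_j(x,q)+h
\end{align*}
with $h\in\bQ\langle p,q\rangle$. The first sum on the right is $\theta(f)(x,p)$. It equals $-f(-x-p,p)$, because $f$ is a Lie polynomial. The second sum is congruent to $f(x+p,q)$ modulo $I$, because every word in $f_j$ begins with $y$.
\end{proof}

\subsection{Words with two changes}

\begin{proof}[Proof of Theorem \ref{theo:two}]
By \eqref{eq:H} we have
\begin{align*}
 (\partial_p-\partial_q)H_\alpha=-g(x,p)+f(x+p,q),\qquad(\partial_p-\partial_q)H_\gamma=f(p,q).
\end{align*}
Together with \eqref{eq:rho1} and Lemma \ref{lem:f1} this gives
\begin{align*}
 (\partial_p-\partial_q)\Psi\equiv f(-x-p,p)-g(x,p)-f(p,q)-h\pmod I.
\end{align*}
Setting $x=0$ and using Proposition \ref{prop:cycle}\,b), we see that $f(p,q)+h\in I$. The remaining two terms do not contain $q$. Consequently
\begin{align}\label{eq:recolour}
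 \langle\Psi,pw\rangle=\langle\Psi,qw\rangle\qquad\text{for every sorted word $w$ which contains $q$.}
\end{align}

A cyclic word with two changes can be rotated into the form $pw$ with $w$ as in \eqref{eq:recolour}. The word $qw$ has one letter $p$ less, and it has either two changes or none. Words without changes do not occur in $\Psi$. By induction on the number of letters $p$ we conclude that $\langle\Psi,pw\rangle=0$.
\end{proof}

\begin{remark}
For a word $w$ in $x$ and $p$, both $pw$ and $qw$ have at most two changes. The proof therefore also shows that $g(x,y)=f(-x-y,y)$. This is the invariance of $f$ under the involution studied in \cite{EF25,RenAntipodes}. It will not be needed below.
\end{remark}


\section{The four-term equation}
\label{sect:four}

\subsection{Vanishing results}

For $\lambda\in\bC$ consider \eqref{eq:four} with the condition $x_i=x_0+\lambda x_n$. In the coordinates $z=(z_0,\ldots,z_{n-1}):=(x_0,\ldots,\wh{x_i},\ldots,x_n)$ it reads
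\begin{align}\label{eq:sigmatau}
 B_i\circ\sigma_i-B_i=B_{i-1}\circ\tau_i-B_{i-1},\qquad 1\leq i\leq n-1,
\end{align}
where
\begin{align*}
 \sigma_i(z)&:=(z_0,\ldots,z_{i-1},\,z_0+\lambda z_{n-1},\,z_i,\ldots,z_{n-2}),\\
 \tau_i(z)&:=(z_1,\ldots,z_{i-1},\,z_0+\lambda z_{n-1},\,z_i,\ldots,z_{n-1}).
\end{align*}
Note that $\sigma_i^{n-i}$ fixes $z_0,\ldots,z_{i-1}$ and replaces $z_j$ by $z_0+\lambda z_j$ for all $j\geq i$.

\begin{proposition}\label{prop:generic}
If $\lambda$ is not a root of unity, then for every $n\geq 3$ all polynomial solutions of \eqref{eq:sigmatau} are constant.
\end{proposition}

\begin{proof}
Take a non-zero homogeneous solution, and let $i$ be minimal with $B_i\neq0$. Then $B_i\circ\sigma_i=B_i$. The map $\sigma_i^{n-i}$ multiplies each of the linear forms $z_j-z_0/(1-\lambda)$, $j\geq i$, by $\lambda$. Hence $B_i$ depends only on $z_0,\ldots,z_{i-1}$.

The points with $z_j=z_0/(1-\lambda)$ for all $j>i$ are fixed by $\sigma_{i+1}$. At these points the equation with index $i+1$ becomes $B_i(z_1,\ldots,z_i)=B_i(z_0,\ldots,z_{i-1})$. Since $z_0,\ldots,z_i$ are arbitrary, $B_i$ is constant, and the solution has degree zero.
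\end{proof}

We return to $\lambda=1$.

\begin{proposition}\label{prop:small}
Let $d\geq1$. If $d=1$ or $n\leq4$, then $\cS_{n,d}=0$.
\end{proposition}

\begin{proof}
The polynomial $B_1$ is invariant under $\sigma_1^{n-1}$, which adds $z_0$ to all other variables. It is therefore invariant under every simultaneous translation of $z_1,\ldots,z_{n-1}$. Likewise $B_{n-2}$ is invariant under $\tau_{n-1}$, and hence under simultaneous translations of $z_0,\ldots,z_{n-2}$. We distinguish three cases.
\begin{itemize}
\item Case 1: $d=1$. Write $B_i=\sum_jb_{i,j}z_j$ and compare the coefficients of $x_j$ in \eqref{eq:four}. For $0<j<i$ we find $b_{i-1,j}=b_{i-1,j-1}$, and for $i<j<n$ we find $b_{i,j}=b_{i,j-1}$. Thus $b_{i,j}=b_i$ does not depend on $j$. Now \eqref{eq:four} reads $b_ix_0=b_{i-1}x_n$, so all $b_i$ vanish.

\item Case 2: $n=3$. The two translation invariances give $B_1=\varphi(z_1-z_0-z_2)$. Invariance under $\sigma_1$ means $\varphi(z_1-z_0-z_2)=\varphi(z_2-z_1)$. Hence $\varphi$ is constant.

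\item Case 3: $n=4$. We may write
\begin{align*}
 B_1&=F(z_1-z_2,\ z_2-z_3,\ z_0+z_3-z_1),\\
 B_2&=G(z_1-z_0,\ z_2-z_1,\ z_0+z_3-z_2).
\end{align*}
The equations with $i=1$ and $i=3$ say that $F$ and $G$ are cyclically symmetric. In the independent variables $r:=z_1-z_0$, $s:=z_2-z_3$, $t:=z_0+z_3-z_1$ and $u:=z_0+z_3-z_2$, the equation with $i=2$ is
\begin{align}\label{eq:n4}
 G(r,t,s)-G(r,t-u,u)=F(u,s,r)-F(u-t,s,t).
\end{align}
We denote partial derivatives of $F$ and $G$ by subscripts. Applying $\partial_r\partial_s\partial_t$ and $\partial_r\partial_s\partial_u$ to \eqref{eq:n4} gives $G_{123}=F_{123}=0$. Next, $\partial_r\partial_t$ shows that $G_{12}$ is a polynomial $\varphi$ in the first argument alone, and $\partial_s\partial_u$ shows that $F_{12}$ is a polynomial $\psi$ in the second argument alone. By cyclic symmetry, $\partial_r\partial_s$ gives $\varphi(s)=\psi(r)$. So all mixed second derivatives of $F$ and $G$ are equal to one constant $\kappa$. Now $\partial_r\partial_u$ gives $\kappa-\kappa=\kappa$.

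Thus $\kappa=0$, and each of $F$ and $G$ is a sum of polynomials in one variable. Applying $\partial_r$ and $\partial_s$ to \eqref{eq:n4} finally gives $F_3=G_3=0$. By cyclic symmetry $F$ and $G$ are constant. \qedhere
\end{itemize}
\end{proof}

\subsection{The leading part of the defect}

For $F\in|A|$ let $F_{c,N}$ be its component on the cyclic words with $2c$ changes and $N$ coloured letters. Given a colouring $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_N)\in\{p,q\}^N$, we put
\begin{align*}
 F[\varepsilon]:=\sum_{k_1,\ldots,k_N\geq0}
 \langle F,\varepsilon_1x^{k_1}\cdots\varepsilon_Nx^{k_N}\rangle\,v_1^{k_1}\cdots v_N^{k_N}.
\end{align*}
Indices are read cyclically. The commuting variable $v_j$ belongs to the \emph{gap} between the coloured letters number $j$ and $j+1$. This gap is a \emph{junction} if $\varepsilon_j\neq\varepsilon_{j+1}$. The junctions cut $\varepsilon$ into one-coloured \emph{blocks}. Rotating $\varepsilon$ only rotates the variables of $F[\varepsilon]$.

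Define derivations of $A$ which annihilate $x$ by
\begin{align*}
 \delta(p)&:=[q,p], & \xi(p)&:=[x,p], & \eta(p)&:=[q,p],\\
 \delta(q)&:=[p,q], & \xi(q)&:=0, & \eta(q)&:=0.
\end{align*}
Then $b=\xi+\eta$, and $a+b-\delta$ is the inner derivation $[x,\cdot\,]$. With $\Xi:=\Psi-\Psi'$, Proposition \ref{prop:cycle}\,a) becomes
\begin{align}\label{eq:cycle2}
 \delta\Psi=\xi\,\Xi+\eta\,\Xi\qquad\text{in }|A|.
\end{align}
The operator $\xi$ preserves $c$ and $N$. The operators $\delta$ and $\eta$ raise $N$ by one and do not lower $c$.

Since $\xi$ inserts a letter $x$ before or after a letter $p$, with opposite signs, we have
\begin{align}\label{eq:xi}
 (\xi F)[\varepsilon]=L_\varepsilon\,F[\varepsilon],\qquad
 L_\varepsilon:=\sum_{\varepsilon_j\varepsilon_{j+1}=qp}v_j-\sum_{\varepsilon_j\varepsilon_{j+1}=pq}v_j.
\end{align}
Thus $L_\varepsilon$ is the alternating sum of the junction variables. The operator $\delta$ inserts the opposite colour directly before a coloured letter with sign $+$, and directly after it with sign $-$. Therefore
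\begin{align}\label{eq:delta}
 (\delta F)[\varepsilon]=\sum_{j\text{ junction}}
 \big(F[\varepsilon\setminus j]-F[\varepsilon\setminus(j+1)]\big)(\ldots,\wh{v_j},\ldots).
\end{align}
Here $\varepsilon\setminus j$ is obtained by deleting the letter number $j$. In both terms the gap $v_j$ disappears, and the other gaps keep their variables.

\begin{lemma}\label{lem:leading}
Suppose that $\Psi\neq0$. Then there are $c\geq2$ and $N$ such that $E:=\Psi_{c,N}$ is non-zero and $L_\varepsilon$ divides $(\delta E)[\varepsilon]$ for every colouring $\varepsilon$ of length $N+1$ with $2c$ junctions.
\end{lemma}

\begin{proof}
Let $(c,N)$ be the lexicographically smallest pair for which $\Psi_{c,N}\neq0$ or $\Xi_{c,N+1}\neq0$. By Proposition \ref{prop:cycle}\,b) we have $c\geq1$. By minimality $\Xi_{c,N}=0$, and all components of $\Psi$ and $\Xi$ with fewer changes vanish. So the component $(c,N+1)$ of \eqref{eq:cycle2} is
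\begin{align*}
 (\delta\Psi_{c,N})_{c,N+1}=\xi\,\Xi_{c,N+1}.
\end{align*}
By \eqref{eq:xi} this gives the divisibility. Since $L_\varepsilon\neq0$ for $c\geq1$, it also shows that $\Psi_{c,N}=0$ would force $\Xi_{c,N+1}=0$. Hence $\Psi_{c,N}\neq0$, and Theorem \ref{theo:two} yields $c\geq2$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume that $f\notin\grt$. Then $\Psi\neq0$ by Lemma \ref{lem:pentagon}. Take $c$, $N$ and $E$ from Lemma \ref{lem:leading}. We extract a solution of \eqref{eq:four} from two adjacent blocks of $E$.

All colourings below have $2c$ blocks and are rotated so that they begin with the first letter of a block. Such a colouring is given by its first colour and by its block lengths $\ell_1,\ldots,\ell_{2c}$. We call $\ell_1+\ell_2$ its \emph{principal length}. The \emph{principal variables} belong to the gaps inside the first two blocks and to the three junctions which bound these blocks. As $c\geq2$, these three junctions are distinct. So there are $\ell_1+\ell_2+1$ principal variables, and we list them in their natural order. The \emph{principal degree} of $E[\varepsilon]$ is its total degree in the principal variables.

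\smallskip

\emph{Step 1: Choice of the polynomials.} Let $d$ be the largest principal degree of the polynomials $E[\varepsilon]$. Every word of $E$ contains $x$, by Proposition \ref{prop:cycle}\,b), and every gap is principal after a suitable rotation. Hence $d\geq1$. Among the colourings for which the principal degree is $d$, choose one, say $\varepsilon^0$, of largest principal length. Call this length $n-1$. The other $2c-2$ blocks are not empty, and $E$ has degree $k+1-N$ in $x$. Thus
\begin{align*}
 3\leq n\leq N-1,\qquad d\leq k+1-N,\qquad\text{and so}\qquad n+d\leq k.
\end{align*}

For $1\leq i\leq n-2$ let $\varepsilon^i$ be obtained from $\varepsilon^0$ by changing the first two block lengths to $(i,n-1-i)$. One of these colourings is $\varepsilon^0$. Choose a monomial $\mu$ in the non-principal variables which occurs in the part of principal degree $d$ of $E[\varepsilon^0]$. Let $B_i$ be the coefficient of $\mu$ in the part of principal degree $d$ of $E[\varepsilon^i]$. The $B_i$ are homogeneous polynomials of degree $d$ in $n$ variables, and not all of them are zero. Put $B_0:=B_{n-1}:=0$.

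\smallskip

\emph{Step 2: The equation.} Fix $1\leq i\leq n-1$. Let $\varepsilon$ be obtained from $\varepsilon^0$ by changing the first two block lengths to $(i,n-i)$. It has length $N+1$. Denote its principal variables by $x_0,\ldots,x_n$, so that the junctions among them are $x_0$, $x_i$ and $x_n$. Each term of \eqref{eq:delta} for $(\delta E)[\varepsilon]$ shortens one block of $\varepsilon$. If that block disappears, the number of changes drops and the term is zero.

Suppose that a term shortens a block other than the first two, without removing it. Its colouring has principal length $n$. By the choice of $\varepsilon^0$ its principal degree is less than $d$. Those of the variables $x_0,\ldots,x_n$ which occur in this term are principal variables of its colouring. So the term has degree less than $d$ in $x_0,\ldots,x_n$.

Four terms remain. They are listed in the following table.
\begin{align*}
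\begin{array}{c|c|c|c}
 \text{omitted junction} & \text{shortened block} & \text{new block lengths} & \text{sign}\\ \hline
 x_0 & \text{first} & (i-1,\ n-i) & -\\
 x_i & \text{first} & (i-1,\ n-i) & +\\
 x_i & \text{second} & (i,\ n-1-i) & -\\
 x_n & \text{second} & (i,\ n-1-i) & +
\end{array}
\end{align*}
Hence $(\delta E)[\varepsilon]$ has degree at most $d$ in $x_0,\ldots,x_n$, and the coefficient of $\mu$ in its part of degree $d$ is
\begin{align}\label{eq:top}
 B_i(x_0,\ldots,x_{n-1})-B_{i-1}(x_1,\ldots,x_n)-(B_i-B_{i-1})(x_0,\ldots,\wh{x_i},\ldots,x_n).
\end{align}
The convention $B_0=B_{n-1}=0$ accounts for the terms in which one of the first two blocks disappears.

By Lemma \ref{lem:leading} the polynomial $(\delta E)[\varepsilon]$ is divisible by
\begin{align*}
 L_\varepsilon=\pm(x_0-x_i+x_n)+(\text{a linear form in the non-principal variables}).
\end{align*}
Its part of degree $d$ in $x_0,\ldots,x_n$ is therefore divisible by $x_0-x_i+x_n$, and so is \eqref{eq:top}. This is equation \eqref{eq:four}. We have shown that $\cS_{n,d}\neq0$, and Proposition \ref{prop:small} gives $n\geq5$ and $d\geq2$.
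\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{theo:main} and \cite{Furusho11} give $\dmr=\grt$. By \cite{OpenAI}, see also \cite{Willwacher,Hirose}, this Lie algebra is free on one generator in each odd weight $k\geq3$.

Let $\mathcal Z^{f}$ be the graded algebra defined by the regularized double shuffle relations. By Racinet's theorem \cite{Racinet} it is isomorphic to the tensor product of $\bQ[\zeta(2)]$ and the graded dual of the enveloping algebra of $\dmr$. Its Hilbert series is thus
\begin{align*}
 \frac1{1-t^2}\cdot\frac1{1-t^3-t^5-t^7-\cdots}=\frac1{1-t^2-t^3}.
\end{align*}
The motivic MZVs satisfy the regularized double shuffle relations, and by Brown's theorem \cite{Brown} they span an algebra with the same Hilbert series. The surjection from $\mathcal Z^f$ onto this algebra is therefore an isomorphism. Duality holds for motivic MZVs, and hence in $\mathcal Z^f$.
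\end{proof}

\begin{remark}
We do not claim a converse of Theorem \ref{theo:main}. Its proof uses only the leading part of \eqref{eq:cycle2} on two adjacent blocks, so a non-constant solution of \eqref{eq:four} need not come from an element of $\dmr$. Proposition \ref{prop:generic} shows that, for each $n$ and $d\geq1$, the matrix of the system \eqref{eq:sigmatau} has full column rank over $\bQ(\lambda)$. What is missing for an unconditional result is that this rank does not drop at $\lambda=1$.
\end{remark}

\end{document}
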